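\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\re}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\ddd}{{\mathfrak{dd}}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\rrr}{{\mathfrak{rr}}}
\newcommand{\non}{{\mathsf{non}}}
\newcommand{\cof}{{\mathsf{cof}}}
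\newcommand{\rel}{{\mathsf{rel}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\twoom}{2^\omega}
\newcommand{\omom}{\omega^\omega}

\begin{document}

\title{Separating the rearrangement numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can it take more permutations to give every conditionally convergent series a new finite sum than to make every such series diverge to infinity? We show that it can. In fact the rearrangement numbers for the three outcomes in Riemann's theorem are consistently pairwise distinct: $\rrr_o<\rrr_{fi}=\rrr_i<\rrr_f$. This settles whether $\rrr_{fi}$, $\rrr_i$, and $\rrr_f$ are provably equal, a problem of Blass, Brendle, Brian, Hamkins, Hardy, and Larson. The proof rests on new ZFC bounds, among them $\rrr_i\leq\max\{\cof(\N),\rr\}$. We also show that $\rrr_i$ and $\rrr_f$ can lie below the density number $\ddd_{(0,1),[0,1]}$, and that the latter can lie below $\rr$, answering questions of Brech, Brendle, and Telles. It follows that, unlike $\rrr_o$, none of these cardinals is provably equal to a cardinal in Cicho\'n's diagram or to the reaping number.
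\end{abstract}

\maketitle

\section{Introduction}

Riemann's Rearrangement Theorem offers three ways of disrupting a conditionally convergent (c.c.) series of reals: a permutation of the terms can make it oscillate, diverge to $\pm\infty$, or converge to a new finite sum. Blass, Brendle, Brian, Hamkins, Hardy, and Larson~\cite{BBBHHL20} attached a cardinal invariant to each of these outcomes. Brech, Brendle, and Telles~\cite{BBT24} developed a parallel theory for asymptotic density, which was continued by Valderrama~\cite{Va25}. Our main purpose is to show that the three outcomes give three different cardinals. Let us recall the definitions.

\begin{definition}
The \emph{rearrangement number} $\rrr_f$ is the least size of a family $\Pi\sub\Sym(\omega)$ such that for each c.c.\ series $\sum_n a_n$ some $\pi\in\Pi$ makes $\sum_n a_{\pi(n)}$ converge to a real number other than $\sum_n a_n$. Asking instead for divergence to $+\infty$ or $-\infty$ defines $\rrr_i$, and asking for divergence by oscillation defines $\rrr_o$. For $\rrr_{fi}$ either of the first two outcomes is accepted, and for $\rrr$ any of the three.
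\end{definition}

It was shown in~\cite{BBBHHL20} that $\rrr=\rrr_o\leq\non(\M)$, that $\dd\leq\rrr_{fi}$, and that $\rrr_i$ and $\rrr_f$ are consistently smaller than $\cc$. Rodrigues~\cite{Ro26} recently proved $\rrr=\non(\M)$, so that
\begin{equation}\label{known}
\non(\M)=\rrr_o\leq\cof(\M)\leq\rrr_{fi}\leq\rrr_i,\rrr_f\leq\cc .
\end{equation}
Much less has been known about the three larger cardinals. The list of problems in~\cite{BBBHHL20} begins by asking whether they can be different, and notes that all three might be provably equal. It also asks whether they coincide with previously studied invariants (Questions 53 and 55 in the long arXiv version). We prove the consistency of
\[ \rrr_o<\rrr_{fi}=\rrr_i<\rrr_f . \]
The reason for the last inequality is that multiplying a series by a positive constant changes a nonzero finite sum but does not change an infinite one. We exploit this with the following series. For a real sequence $a$ and a finite $F\sub\omega$ write $a(F)=\sum_{n\in F}a_n$. Thus the partial sums of $\sum_n a_{\pi(n)}$ are the numbers $a(\pi[t])$, $t\in\omega$.

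\begin{lemma}\label{model}
Let $b\in\omom$ have positive values, and let $Y_b$ be the set of $y\in\RR^\omega$ with $1\leq|y_n|\leq b(n)$ for all $n$. There are c.c.\ series $a^y$ with sum $0$, for $y\in Y_b$, and numbers $m^\pi_{t,n}\in[-1,1]$, for $\pi\in\Sym(\omega)$ and $t,n\in\omega$, such that
\[ a^y(\pi[t])=\sum_n m^\pi_{t,n}\,y_n \]
and each row and each column of the matrix $(m^\pi_{t,n})$ has finite support. In particular, if $y,y'\in Y_b$ and $y'_n=\rho y_n$ for almost all $n$, then $a^{y'}(\pi[t])=\rho\, a^y(\pi[t])$ for almost all $t$.
\end{lemma}

\begin{proof}
Let $(K_n:n\in\omega)$ be the interval partition with $|K_n|=2(n+1)b(n)$, and put $a^y_i=(-1)^iy_n/|K_n|$ for $i\in K_n$. The terms in $K_n$ alternate and have sum $0$. Their absolute values are at most $1/(n+1)$ and add up to at least $1$. So $a^y$ is c.c.\ with sum $0$. Let $m^\pi_{t,n}=\sum\{(-1)^i/|K_n|:i\in K_n\cap\pi[t]\}$. This vanishes when $K_n$ is contained in $\pi[t]$ or disjoint from it.
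\end{proof}

In Section 2 we use these series to bound $\rrr_{fi}$ and $\rrr_f$ from below by chromatic numbers of two graphs on $\twoom$. Section 3 gives the upper bound $\rrr_i\leq\max\{\cof(\N),\min\{\rr,\rrr_{fi}\}\}$, where $\rr$ is the reaping number. The main result, Theorem~\ref{main}, is proved in Section 4 by forcing these bounds apart. In Section 5 we compare rearrangement numbers with density numbers, answer questions from~\cite{BBT24}, and deduce that $\rrr_{fi}$, $\rrr_i$, and $\rrr_f$ differ from the usual invariants (Corollary~\ref{new}). We do not decide whether $\rrr_{fi}<\rrr_i$ is consistent; this is discussed in Section 6.

Background on cardinal invariants and forcing can be found in~\cite{Bl10} and~\cite{BJ95}. Forcing is used only in Sections 4 and 5. For infinite $W\sub\omega$ we write $d_W(A)=\lim_n|A\cap W\cap n|/|W\cap n|$ when the limit exists, and $d(A)=d_\omega(A)$.

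\section{Rearrangement numbers and chromatic numbers}

Two distinct points of $\twoom$ are adjacent in the \emph{Hamming graph} $G_1$ if they differ in exactly one coordinate. They are adjacent in the \emph{Vitali graph} $E_0$ if they differ in finitely many coordinates. For either graph $G$, let $\chi(G)$ be the least number of closed $G$-independent sets needed to cover $\twoom$. The versions with Borel sets in place of closed sets, which can only be smaller, are Geschke's weak Borel chromatic numbers~\cite{Ge11}; see also~\cite{GG22,PS23}.

\begin{theorem}\label{lower}
$\chi(G_1)\leq\rrr_{fi}$ and $\chi(E_0)\leq\rrr_f$.
\end{theorem}

The first inequality adapts the parity argument used for density in the Silver model in~\cite[Theorem 35]{BBT24}. For the second we replace changes of sign by changes of scale.

\begin{proof}
For $x\in\twoom$ let $y_n(x)=(-1)^{x(0)+\dots+x(n)}$, and apply Lemma~\ref{model} with $b$ constantly $1$. For $\pi\in\Sym(\omega)$, $k\geq1$, and $\sigma=\pm1$, the set
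\[ \{x\in\twoom:\sigma\, a^{y(x)}(\pi[t])\geq 1/k\text{ for all }t\geq k\} \]
is closed. It is $G_1$-independent, because the last clause of the lemma applies to adjacent points with $\rho=-1$. As $\pi$ runs through a witness for $\rrr_{fi}$, these sets cover $\twoom$.

Now let $y_n(x)=2^{e_n(x)}$, where $e_n(x)=\sum_{i\leq n}2^ix(i)$, and apply the lemma with $b(n)=2^{2^{n+1}}$. For $\pi\in\Sym(\omega)$, $k\in\omega$, and rational $q\neq0$, consider the closed set
\[ \{x\in\twoom:1\leq a^{y(x)}(\pi[t])/q\leq 3/2\text{ for all }t\geq k\}. \]
If $x$ and $x'$ are $E_0$-adjacent, then $e_n(x')-e_n(x)$ is eventually a fixed nonzero integer, say a positive one. The lemma then applies with $\rho\geq2$, so $x$ and $x'$ are not both in this set. As $\pi$ runs through a witness for $\rrr_f$, these sets cover $\twoom$.
\end{proof}

\section{Divergence to infinity: ZFC results}

Recall that $\rr$ is the least size of a \emph{reaping family}, that is, a family of infinite sets such that every subset of $\omega$ almost contains, or is almost disjoint from, one of its members.

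\begin{theorem}\label{upper}
$\rrr_i\leq\max\{\cof(\N),\min\{\rr,\rrr_{fi}\}\}$.
\end{theorem}

By Theorem~\ref{main} below, the same bound for $\rrr_f$ is not provable. Together with~\eqref{known} we get:

\begin{corollary}\label{upper-cor}
If $\cof(\N)<\rrr_i$, then $\rrr_{fi}=\rrr_i\leq\min\{\rr,\rrr_f\}$.
\end{corollary}

We need some finite combinatorics, which will be used again in Section 5. A \emph{word} is a finite injective sequence $u$ of natural numbers. Words are \emph{disjoint} if their ranges are, and $a(u)$ is the sum of $a$ over the range of $u$. Say that $u$ is \emph{$\eps$-straight for $a$} if
\[ |a(u\re j)-\tau a(u)|\leq\eps\quad\text{whenever } j\leq|u|,\ \tau\in[0,1],\text{ and }\big|j-\tau|u|\big|\leq1 . \]
We write $\varphi\cdot s=\sum_i\varphi_is_i$. The Steinitz lemma, with the constant of Grinberg and Sevast'yanov~\cite{GS80}, says that finitely many vectors of norm at most $1$ with sum $0$ in an $N$-dimensional normed space can be ordered so that all partial sums have norm at most $N$. The next lemma combines it with a well-known rounding argument.

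\begin{lemma}\label{steinitz}
Let $I\sub\omega$ be finite, let $N\geq1$, and let $S\sub[-\eps,\eps]^I$ have at most $N$ elements.
\begin{enumerate}
\item For each $\varphi\in[0,1]^I$ there is $B\sub I$ with $|s(B)-\varphi\cdot s|\leq N\eps$ for all $s\in S$.
\item Each $B\sub I$ is the range of a word which is $3N\eps$-straight for all $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\psi$ be an extreme point of $\{\psi\in[0,1]^I:\psi\cdot s=\varphi\cdot s\text{ for all }s\in S\}$. At most $N$ coordinates of $\psi$ lie in $(0,1)$, since otherwise some nonzero vector supported on these coordinates would be orthogonal to $S$. Take $B=\{i:\psi_i=1\}$.

(2) We may assume $m=|B|>0$. The vectors $(s_i-s(B)/m:s\in S)$, $i\in B$, have sum $0$ and supremum norm at most $2\eps$. The Steinitz lemma gives a word $u$ with range $B$ such that $|s(u\re j)-\frac jm s(u)|\leq2N\eps$ for all $j$ and $s$. If $|j-\tau m|\leq1$, replacing $\frac jm$ by $\tau$ adds at most $\eps$.
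\end{proof}

The \emph{merge} of finitely many pairwise disjoint words $u_k$ is obtained by giving the entry $u_k(j)$ the time $(j+1)/|u_k|$ and listing all entries in order of time, with ties broken by $k$. Let $w$ be an initial segment of the merge, and let $\tau$ be the time of its last entry ($\tau=0$ if $w$ is empty). Then $w$ consists of initial segments $u_k\re j_k$ with $\big|j_k-\tau|u_k|\big|\leq1$. Hence, if each $u_k$ is $\eps_k$-straight for $a$,
\begin{equation}\label{merge}
\Big|a(w)-\tau\sum_ka(u_k)\Big|\leq\sum_k\eps_k .
\end{equation}

\begin{lemma}\label{assemble}
For every sequence $(w_j:j\in\omega)$ of pairwise disjoint words there is $\pi\in\Sym(\omega)$ with the following property. If $a_n\to0$, $\liminf_ja(w_j)>0$, and the sums of $a$ over the initial segments of all the $w_j$ have a common lower bound, then $\sum_na_{\pi(n)}=+\infty$.
\end{lemma}

\begin{proof}
Let $n_0<n_1<\dots$ be the numbers occurring in no $w_j$. Let $\pi$ list $w_0,n_0,w_1,n_1,\dots$, omitting the $n_j$ if they run out. Since $a_n\to0$, for some $\delta>0$ almost every pair $w_j,n_j$ contributes at least $\delta$. The sums over initial parts of these pairs are bounded below.
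\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $\kappa$ be the right-hand side. We first solve a linear version of the problem, and then turn its solutions into permutations.

A \emph{test} is a sequence $(\gamma^j:j\in\omega)$ of vectors in $[-1,1]^\omega$ with pairwise disjoint finite supports. It \emph{accepts} $y\in\RR^\omega$ if $\liminf_j\gamma^j\cdot y>0$. This is unaffected by finite changes to $y$. We claim that for each $b$ as in Lemma~\ref{model} there is a family $\mathcal T_b$ of at most $\kappa$ tests such that every $y\in Y_b$ is accepted by one of them.

If $\rr\leq\kappa$, then for each $R$ in a reaping family of size $\rr$ take the sequence of unit vectors indexed by $R$, and also its negative. This works because the sign of $y_n$ is eventually constant on some $R$. If $\rrr_{fi}\leq\kappa$, then for each $\pi$ in a witness for $\rrr_{fi}$ choose $t_0<t_1<\dots$ so that the rows $(m^\pi_{t_j,n}:n\in\omega)$ have disjoint supports. Take this sequence of rows and its negative. One of the two accepts $y$ whenever $\pi$ rearranges $a^y$ to a nonzero sum, finite or infinite. This proves the claim.

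Let $\eps_k=2^{-k}/(k+1)$. Call a rational vector $s$ on a finite interval $I$ \emph{$k$-admissible} if $|s(J)|\leq\eps_k$ for all intervals $J\sub I$, and the positive entries of $s$ add up to more than $2(k+1)^2$. Adding an absolutely convergent series does not affect divergence to $+\infty$, so we only need to deal with c.c.\ series $a$ with rational terms.

Given such $a$, choose $f(n)>n$ so that the positive terms with index in $[n,f(n))$ add up to more than $2(n+1)^2$, and $|a(J)|\leq\eps_{n+1}$ for all finite intervals $J$ with $\min J\geq f(n)$. Suppose $g\geq^*f$ and $g(n)>n$ for all $n$. Put $i_0=0$, $i_{k+1}=g(i_k)$, and $I_k=[i_k,i_{k+1})$. Since $i_k\geq k$, the vector $a\re I_k$ is $k$-admissible for almost all $k$.

By Bartoszy\'nski's theorem (see~\cite[Section 2.3]{BJ95} or~\cite[Section 5]{Bl10}), there are $\cof(\N)$ many sequences $(S_k)$ with $|S_k|\leq k+1$ such that each $h\in\omom$ satisfies $h(k)\in S_k$ for almost all $k$, for one of these sequences. Also $\dd\leq\cof(\N)$. We therefore obtain at most $\kappa$ many \emph{frames} $(I_k,S_k:k\in\omega)$, in which $(I_k)$ is an interval partition and $S_k$ is a set of at most $k+1$ many $k$-admissible vectors on $I_k$, such that every rational c.c.\ series $a$ satisfies
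\begin{equation}\label{capture}
a\re I_k\in S_k\text{ for almost all }k
\end{equation}
for one of the frames. Fix a frame. It suffices to find $\kappa$ permutations which take care of all $a$ satisfying~\eqref{capture}.

For each $k$ there is $\varphi_k\in[0,1]^{I_k}$ with $|\varphi_k\cdot s|\geq1$ for all $s\in S_k$. Indeed, let $P_s=\{i:s_i>0\}$ and consider
\[ \varphi=\frac1{k+1}\sum_{s\in S_k}\theta_s1_{P_s}, \]
where the $\theta_s$ are independent and uniformly distributed in $[0,1]$. As a function of $\theta_s$, the number $\varphi\cdot s$ is affine with slope greater than $2(k+1)$. So $|\varphi\cdot s|<1$ has probability less than $1/(k+1)$, and some choice of the $\theta_s$ works for all $s$. Choose positive integers $b(k)$ with $|\varphi_k\cdot s|\leq b(k)$ for $s\in S_k$.

Let $(\gamma^j)\in\mathcal T_b$. For $k$ in the support of $\gamma^j$ put $\psi_k=\gamma^j_k\varphi_k$ if $\gamma^j_k>0$, and $\psi_k=|\gamma^j_k|(1-\varphi_k)$ if $\gamma^j_k<0$. In both cases $|\psi_k\cdot s-\gamma^j_k(\varphi_k\cdot s)|\leq|s(I_k)|\leq2^{-k}$ for $s\in S_k$. By Lemma~\ref{steinitz} there is a word $u_k$ in $I_k$ which, for all $s\in S_k$, is $3\cdot2^{-k}$-straight and satisfies
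\begin{equation}\label{round}
|s(u_k)-\gamma^j_k(\varphi_k\cdot s)|\leq2\cdot2^{-k}.
\end{equation}
Let $w_j$ be the merge of the $u_k$ with $k$ in the support of $\gamma^j$. Assign to the test the permutation given by Lemma~\ref{assemble}.

Now suppose $a$ satisfies~\eqref{capture}, and let $y_k=\varphi_k\cdot(a\re I_k)$. A finite modification of $y$ lies in $Y_b$, so some test in $\mathcal T_b$ accepts $y$. For this test, \eqref{round} and the disjointness of the supports give $a(w_j)-\gamma^j\cdot y\to0$. Thus $\liminf_ja(w_j)>0$. By~\eqref{merge}, for almost all $j$ every initial segment $w$ of $w_j$ has $a(w)\geq-6$. Hence the assigned permutation makes $a$ diverge to $+\infty$.
\end{proof}

\section{Three rearrangement numbers: consistency results}

We come to the main theorem.

\begin{theorem}\label{main}
Assume CH. Let $\aleph_1\leq\kappa\leq\lambda$ be cardinals with $\kappa^{\aleph_0}=\kappa$ and $\lambda^{\aleph_0}=\lambda$. Then some cardinal-preserving forcing extension satisfies
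\[ \rrr_o=\cof(\N)=\aleph_1,\qquad\rrr_{fi}=\rrr_i=\rr=\kappa,\qquad\rrr_f=\cc=\lambda . \]
\end{theorem}

\begin{corollary}
It is consistent that $\rrr_o=\aleph_1$, $\rrr_i=\aleph_2$, and $\rrr_f=\aleph_3$.
\end{corollary}

We use a countable support product of $\kappa$ Silver forcings and $\lambda$ wider forcings of the same shape. Chromatic numbers of $G_1$ and $E_0$ have been separated before~\cite{GG22,PS23}, and it is known that the forcing associated with $E_0$ adds no splitting reals (see~\cite[Section 2.1]{Za17}). What we need is to keep $\rr$ at $\kappa$ in a large product whose Silver factors do add splitting reals. This is Lemma~\ref{reaping}. Without the Silver factors it is closely related to the parametrized partition theorems of Di Prisco, Llopis, and Todorcevic~\cite{DLT04} and of Shelah and Zapletal~\cite{SZ11}.

Our proof uses Koml\'os's theorem~\cite{Ko67}: if $(f_n)$ is a bounded sequence in $L^1$ of a probability space, there is an infinite $W\sub\omega$ such that, for every infinite $W'\sub W$, the Ces\`aro means of $(f_n:n\in W')$ converge almost everywhere.

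\begin{proof}[Proof of Theorem~\ref{main}]
Fix disjoint sets $\Lambda_0$ and $\Lambda_1$ of sizes $\kappa$ and $\lambda$. Their elements are the \emph{narrow} and the \emph{wide rows}, respectively. A \emph{cell} in row $\alpha$ is a pair $c=(\alpha,n)$ with $n\in\omega$. Its \emph{values} are the binary strings of length $1$ if $\alpha$ is narrow, and those of length $n+1$ if $\alpha$ is wide. A \emph{box} is a function $b$ assigning nonempty sets of values to some cells. We put $[b]=\prod_{c\in\dom b}b(c)$.

A condition in $\PP$ is a box $p$ with domain $\supp(p)\times\omega$, for some countable set of rows $\supp(p)$, such that for $\alpha\in\supp(p)$:
\begin{itemize}
\item if $\alpha$ is narrow, then $|p(\alpha,n)|=2$ for infinitely many $n$;
\item if $\alpha$ is wide, then $\sup_n|p(\alpha,n)|=\infty$.
\end{itemize}
Let $q\leq p$ if $\dom q\supseteq\dom p$ and $q(c)\sub p(c)$ for $c\in\dom p$. The generic filter selects a value $x(c)$ for each cell $c$. Let $x_\alpha\in\twoom$ be the concatenation of the strings $x(\alpha,n)$, $n\in\omega$. For finite $F\sub\dom p$ and $s\in[p\re F]$, obtain $p^s$ from $p$ by shrinking $p(c)$ to $\{s(c)\}$ for $c\in F$. For fixed $F$ these conditions form a maximal antichain below $p$. By CH and the $\Delta$-system lemma, $\PP$ is $\aleph_2$-cc.

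\begin{lemma}\label{fusion}
Let $p\in\PP$ and let $\dot\tau_k$, $k\in\omega$, be names for ground model objects. There are $q\leq p$ and increasing finite sets $F_k$ with union $\dom q$ such that $|[q\re F_k]|\leq(k+1)!$ and $q^s$ decides $\dot\tau_k$ for all $s\in[q\re F_k]$.
\end{lemma}

\begin{proof}
We build a decreasing sequence $(p_k)$ with $p_{k+1}\re F_k=p_k\re F_k$. Let $F_0=\emptyset$, and let $p_0\leq p$ be nonempty and decide $\dot\tau_0$. At stage $k$, bookkeeping gives a cell $c\in\dom p_k$ and a row $\alpha\in\supp(p_k)$. We arrange that every cell which ever appears is treated, and that every row which appears is treated infinitely often. Let $L=2$ if $\alpha$ is narrow and $L=k+2$ otherwise. Choose $c'\notin F_k\cup\{c\}$ in row $\alpha$ with $|p_k(c')|\geq L$, and shrink $p_k(c')$ to size $L$. If $c\notin F_k$, shrink $p_k(c)$ to a singleton. Let $F_{k+1}=F_k\cup\{c,c'\}$.

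There are now at most $(k+2)!$ possible assignments $s$ on $F_{k+1}$. For each in turn, with $r$ the current condition, extend $r^s$ to decide $\dot\tau_{k+1}$ and then restore the sets $r(e)$ for $e\in F_{k+1}$. This produces $p_{k+1}$. Finally let $q=\bigcup_kp_k\re F_k$.
\end{proof}

It follows that $\aleph_1$ is preserved, and hence so are all cardinals. If $\dot f$ names an element of $\omom$, apply the lemma to $\dot\tau_k=\dot f\re(k+2)!$. Then $q$ leaves at most $n+1$ possibilities for each $\dot f(n)$. By CH and Bartoszy\'nski's characterization, $\cof(\N)=\aleph_1$ in the extension.

The lemma also shows that every subset of $\omega$ in the extension has the form
\begin{equation}\label{read}
M_R=\{n:(s,n)\in R\text{ for some }s\sub x\},
\end{equation}
where $R\in V$ is a countable set of pairs $(s,n)$ and each $s$ is a finite assignment of values to cells. Hence $\cc\leq\lambda$.

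\begin{lemma}\label{large}
$\PP$ forces $\rrr_{fi}\geq\kappa$ and $\rrr_f\geq\lambda$.
\end{lemma}

\begin{proof}
For the second inequality we may assume $\lambda>\aleph_1$. By Theorem~\ref{lower} it suffices to show $\chi(E_0)\geq\lambda$. By the chain condition, any fewer than $\lambda$ closed sets in the extension have names which together mention fewer than $\lambda$ rows. Let $\alpha$ be a wide row which is not mentioned, and let $\dot C$ be one of these names. Suppose $p$ forces that $\dot C$ is $E_0$-independent and contains $\dot x_\alpha$. We may assume $\alpha\in\supp(p)$. Choose a cell $c$ in row $\alpha$ and distinct $v,v'\in p(c)$. The automorphism of $\PP$ which exchanges $v$ and $v'$ at $c$ fixes both $p$ and $\dot C$. So $p$ forces that the image of $\dot x_\alpha$ under this exchange is in $\dot C$ too. Once $p(c)$ is shrunk to $\{v\}$, the two points are forced to be $E_0$-adjacent, a contradiction.

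The first inequality is proved in the same way with a narrow row. In that case the two points are $G_1$-adjacent.
\end{proof}

\begin{lemma}\label{reaping}
$\PP$ forces $\rr\leq\kappa$.
\end{lemma}

\begin{proof}
Only $\kappa$ of the sets $R$ in~\eqref{read} mention no wide row. We show that the infinite sets $M_R$ arising from these form a reaping family.

Let $\dot N$ name a subset of $\omega$ and let $p\in\PP$. By Lemma~\ref{fusion} we may assume that there is a continuous map $z\mapsto N(z)$ from $[p]$ to $\mathcal P(\omega)$ such that $p$ forces $\dot N=N(\dot x\re\dom p)$. Let $\mu$ be the product of the uniform probability measures on the sets $p(c)$. For finite $F\sub\dom p$, $s\in[p\re F]$, and $z\in[p]$, let $s*z$ agree with $s$ on $F$ and with $z$ elsewhere.

There are only countably many nonempty sets $T\sub[p\re F]$ with $F$ finite. Applying Koml\'os's theorem repeatedly to indicator functions and diagonalizing, we find an infinite $W\sub\omega$ such that, for almost all $z$,
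\begin{equation}\label{exist}
d_W\Big(\bigcap_{s\in T}N(s*z)\Big)\text{ exists for all such }T,
\end{equation}
and the same holds with $N$ replaced by its complement. Call $Y\sub\omega$ \emph{large} if $d_W(Y)$ exists and is positive. Passing to the complement of $\dot N$ if necessary, we may assume that $N(z)$ is large for a set of $z$ of positive measure.

Consider boxes $b$ with finite domain contained in $\dom p$ and with $b(c)\sub p(c)$. Let $b^0$ and $b^1$ be the restrictions of $b$ to the narrow and the wide rows. For $s\in[b^0]$ put
\[ N^b_s(z)=\bigcap_{t\in[b^1]}N((s\cup t)*z), \]
and let
\[ D(b)=\{z\in[p]:N^b_s(z)\text{ is large for all }s\in[b^0]\}. \]
This is a Borel set which does not depend on the coordinates in $\dom b$. Call $b$ \emph{good} if $\mu(D(b))>0$. The empty box is good. We describe three ways of extending a good box $b$ to a good box with larger domain.

\smallskip
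\underline{Step 1. Securing an element.} Let $s\in[b^0]$ and $k\in\omega$. The clopen sets $O_n=\{z:n\in N^b_s(z)\}$, $n\geq k$, cover $D(b)$, so one of them meets $D(b)$ in positive measure. Hence there is a finite assignment $e$, with domain disjoint from $\dom b$, such that $\{z:e\sub z\}$ is contained in this $O_n$ and meets $D(b)$ in positive measure. The domain of $e$ can be taken to include any given cell of $\dom p\sem\dom b$. Extend $b$ to $b'$ by putting $b'(c)=\{e(c)\}$ for $c\in\dom e$. Then $D(b')\supseteq\{z\in D(b):e\sub z\}$, so $b'$ is good. Moreover $n\in N(z)$ whenever $s\sub z$ and $z\re\dom b'\in[b']$.

\smallskip
\underline{Step 2. A cell with two values in a given narrow row of $\supp(p)$.} Let $D=D(b)$, and choose a clopen $O$ with $\mu(D\triangle O)<\mu(D)/2$. Choose a cell $c\notin\dom b$ in the given row such that $|p(c)|=2$ and $O$ does not depend on $c$. Let $D'$ be the image of $D$ under exchanging the two values at $c$. Then $\mu(D\triangle D')<\mu(D)$, so $\mu(D\cap D')>0$. For $b'=b\cup\{(c,p(c))\}$ we have $D(b')=D\cap D'$. Thus $b'$ is good.

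\smallskip
\underline{Step 3. A cell with at least $L$ values in a given wide row of $\supp(p)$.} Choose $\delta>0$ such that
\[ D_\delta=\{z\in D(b):d_W(N^b_s(z))\geq\delta\text{ for all }s\in[b^0]\} \]
has measure at least $\delta$. Let $m=|[b^0]|$, and choose $c\notin\dom b$ in the given row with $\delta^{m+1}|p(c)|\geq L$. Write $z^v$ for $z$ with its value at $c$ changed to $v$. The average size of $S(z)=\{v\in p(c):z^v\in D_\delta\}$ is at least $\delta|p(c)|$. So the set of $z$ satisfying both $|S(z)|\geq\delta|p(c)|$ and~\eqref{exist} has positive measure. Fix such a $z$.

If $\ell$ sets each have $d_W$ at least $\delta$, and $d_W$ exists for all their intersections, then some $\lceil\delta\ell\rceil$ of them have large intersection. For otherwise, outside a set with $d_W$ equal to $0$, each number would lie in at most $\lceil\delta\ell\rceil-1<\delta\ell$ of the sets, whereas their densities add up to at least $\delta\ell$.

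Apply this observation to the sets $N^b_s(z^v)$, $v\in S(z)$, once for each $s\in[b^0]$, shrinking the set of indices $v$ each time. We obtain $S\sub S(z)$ with $|S|\geq\delta^{m}|S(z)|\geq L$ such that $\bigcap_{v\in S}N^b_s(z^v)$ is large for every $s$. This says that $z\in D(b\cup\{(c,S)\})$. There are only finitely many possible $S$, so one of them works for a set of $z$ of positive measure. For this $S$ the box $b\cup\{(c,S)\}$ is good.

\smallskip
Now build good boxes $b_0\sub b_1\sub\dots$, starting from the empty box. At stage $k$, first apply Step 2, or Step 3 with $L=k+2$, in such a way that every row of $\supp(p)$ is treated infinitely often. Then apply Step 1 in turn to every assignment on the narrow part of the current box, and put the $k$-th cell of $\dom p$ into the domain. Step 1 adds only singletons, so each of these assignments has a unique extension to the new narrow part. Thus for every $s\in[b_k^0]$ we get $n(k,s)\geq k$ such that
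\[ n(k,s)\in N(z)\quad\text{whenever }z\in[p],\ s\sub z,\text{ and }z\re\dom b_k\in[b_k]. \]
Then $q=\bigcup_kb_k$ is a condition below $p$. The set $R=\{(s,n(k,s)):k\in\omega,\ s\in[b_k^0]\}$ mentions only narrow rows, and $q$ forces that $M_R$ is an infinite subset of $\dot N$.
\end{proof}

We can now compute the cardinals in the extension. By~\eqref{known}, $\rrr_o=\cof(\N)=\aleph_1$. By Lemma~\ref{large}, $\rrr_f=\cc=\lambda$. Finally, the last two lemmas and Theorem~\ref{upper} give
\[ \kappa\leq\rrr_{fi}\leq\rrr_i\leq\max\{\cof(\N),\rr\}=\rr\leq\kappa.\qedhere \]
\end{proof}

\section{Rearrangement versus density: consistency results}

For $X,Y\sub[0,1]$, the density number $\ddd_{X,Y}$ of~\cite{BBT24} is the least size of a family $\Pi\sub\Sym(\omega)$ such that each infinite-coinfinite $A$ with $d(A)\in X$ is mapped by some $\pi\in\Pi$ to a set whose density exists and lies in $Y\sem\{d(A)\}$. There is also a version $\ddd^\rel_{X,Y}\geq\ddd_{X,Y}$ for relative density \cite[Definition 44 and Proposition 45]{BBT24}.

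Brech, Brendle, and Telles ask, after their Question 51, whether $\rrr_i=\ddd^\rel_{(0,1),\{0,1\}}$ and whether $\rrr_f=\ddd^\rel_{(0,1),(0,1)}$. They also prove $\ddd_{(0,1),[0,1]}\leq\rr$ and ask whether the inequality can be strict \cite[Corollary 30 and Question 39]{BBT24}. The next two theorems answer these questions.

\begin{theorem}\label{belowdd}
It is consistent that $\rrr_i=\rrr_f=\aleph_1<\ddd_{\{1/2\},[0,1]}=\rr=\cc$. In particular, $\rrr_i<\ddd^\rel_{(0,1),\{0,1\}}$ and $\rrr_f<\ddd^\rel_{(0,1),(0,1)}$ are consistent.
\end{theorem}

\begin{theorem}\label{belowr}
It is consistent that $\ddd_{(0,1),[0,1]}=\ddd_{(0,1),(0,1)}=\ddd_{(0,1),\{0,1\}}=\aleph_1<\rr=\cc$.
\end{theorem}

\begin{corollary}\label{new}
None of $\rrr_{fi}$, $\rrr_i$, $\rrr_f$, and $\ddd_{(0,1),[0,1]}$ is provably equal to a cardinal in Cicho\'n's diagram, to one of $\mathfrak p,\mathfrak h,\mathfrak s,\rr,\mathfrak u,\mathfrak i,\cc$, or to the maximum of several of these.
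\end{corollary}

\begin{proof}
Any such maximum is provably at most $\cof(\N)$ or provably at least $\rr$~\cite{Bl10}. Each of the four cardinals can exceed $\cof(\N)$, by Theorem~\ref{main} and \cite[Theorem 35]{BBT24}. Each can be smaller than $\rr$, by Theorems~\ref{belowdd} and~\ref{belowr}.
\end{proof}

For both proofs, fix $\lambda=\lambda^{\aleph_0}\geq\aleph_2$ in a model $V_0$, and let $V=V_0[c_\alpha:\alpha<\lambda]$ be the extension by the forcing $\CC_\lambda$ adding $\lambda$ Cohen subsets of $\omega$. Over $V$ we use a finite support iteration of $\sigma$-centered forcings of size $\cc$, of length $\omega_1$. Thus $\cc=\lambda$ in the final model, and every real appears at an intermediate stage.

\begin{proof}[Proof of Theorem~\ref{belowdd}]
Like the forcing for $\rrr_f<\cc$ in~\cite{BBBHHL20}, our iterand is based on the L\'evy--Steinitz theory of vector series. We make it definable without parameters, which allows a symmetry argument.

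Let $E$ be the vector space of convergent real series. Let $\LL$ be the space of linear functionals on $E$ which vanish on the subspace $\ell^1$ of absolutely convergent series, with the topology of pointwise convergence. A \emph{promise} is a pair $(a,J)$, where $a\in E$ and $J$ is a bounded open interval with rational endpoints and length $|J|$. A functional $L\in\LL$ \emph{satisfies} it if $L(a)\in J$. A \emph{step} is a pair $(u,w)$ of disjoint words which together list a nonempty interval. It \emph{keeps} the promise if $a(u)\in J$ and both words are $|J|$-straight for $a$.

\begin{lemma}\label{steps}
If some $L\in\LL$ satisfies all promises in a finite set $P$, then there are steps on arbitrarily late intervals which keep all promises in $P$.
\end{lemma}

\begin{proof}
Let $a^1,\dots,a^N$ be the series occurring in $P$, and let $e^1,\dots,e^r\in E$ represent a basis of their span modulo $\ell^1$. So each $a^j$ is a linear combination of the $e^i$ plus a remainder in $\ell^1$. Given $\eps>0$, take any $m$ so large that, from $m$ on, all terms of the $a^j$ are at most $\eps$ in absolute value and all remainders have $\ell^1$-norm at most $\eps$. The set
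\[ \{(\varphi\cdot e^1,\dots,\varphi\cdot e^r):\varphi\in[0,1]^{\omega\sem m}\text{ has finite support}\} \]
is convex. Every nontrivial linear combination of the $e^i$ is c.c., so every nonzero linear form on $\RR^r$ is unbounded above on this set. Hence the set is all of $\RR^r$.

Choose $\varphi$ with $\varphi\cdot e^i=L(e^i)$ for all $i$, and a nonempty interval $I=[m,m')$ containing its support. Then $|\varphi\cdot a^j-L(a^j)|\leq\eps$. Lemma~\ref{steinitz} gives $B\sub I$ with $|a^j(B)-L(a^j)|\leq(N+1)\eps$, and words $u$ and $w$ listing $B$ and $I\sem B$ which are $3N\eps$-straight for all $a^j$. For small $\eps$ this step is as required.
\end{proof}

Conditions in $\QQ$ are pairs $(\sigma,P)$, where $\sigma$ is a finite sequence of steps on intervals $I_0<I_1<\dots$, and $P$ is a finite set of promises satisfied by a single $L\in\LL$. Let $(\sigma',P')\leq(\sigma,P)$ if $\sigma'\supseteq\sigma$, $P'\supseteq P$, and all new steps keep all promises in $P$. The space $\LL$ is homeomorphic to a product of at most $\cc$ lines, so it is separable. The functionals satisfying $P$ form an open set, and finitely many conditions with the same $\sigma$ and a common $L$ are compatible. Thus $\QQ$ is $\sigma$-centered.

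By Lemma~\ref{steps}, $\QQ$ adds an infinite sequence of steps $(u_k,w_k)$ on intervals $I_k$. Let $a$ be a c.c.\ series from the ground model. Since $\{L:L(a)\neq0\}$ is dense in $\LL$, the generic filter contains promises $(a,J)$ with $J$ arbitrarily short and $0\notin\overline J$. So $a(u_k)$ converges to some $\ell\neq0$, and $u_k$ and $w_k$ are $\eps_k$-straight for $a$ with $\eps_k\to0$. Lemma~\ref{assemble}, applied to $(u_k)$, gives one permutation which makes every such $a$ diverge to $+\infty$ or $-\infty$.

Next let $g_k$ list, in increasing order, the numbers between $I_{k-1}$ and $I_k$ (those below $I_0$ if $k=0$). Let $v_k$ be the merge of $w_k$ and $u_{k+1}$, and let $\pi$ list
\[ g_0,\ u_0,\ g_1,\ v_0,\ g_2,\ v_1,\ \dots. \]
An initial segment of $\pi$ ending in $g_{k+1}$ or $v_k$ consists of the numbers below $I_k$, the word $u_k$, an initial segment of $g_{k+1}$, and an initial segment of $v_k$. The sums of $a$ over these four parts tend to $\sum_na_n$, $\ell$, $0$, and $0$. For the last one use~\eqref{merge} and $a(w_k)=a(I_k)-a(u_k)\to-\ell$. Thus $\sum_na_{\pi(n)}=\sum_na_n+\ell$.

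Let $\PP\in V$ be the finite support iteration of length $\omega_1$ of $\QQ$, reinterpreted at each stage. We have shown that $\PP$ forces $\rrr_i=\rrr_f=\aleph_1$. Conditions of $\QQ$ are coded by reals, and we take the conditions of $\PP$ to be finite partial functions whose values are nice names for such codes. Then $\PP$ is definable in $V$ without parameters. By the ccc, its conditions and its nice names for reals are hereditarily countable.

The next lemma adapts the argument of Judah and Shelah~\cite{JS88} that Suslin ccc forcing preserves splitting families.

\begin{lemma}\label{cohen}
Let $\dot\mu$ be a nice $\PP$-name for (a code of) a sequence $(\mu_j)$ of finitely supported nonnegative measures on $\omega$ with $\mu_j(\omega)\leq1$ and $\lim_j\mu_j(\{n\})=0$ for all $n$. Then for all but countably many $\alpha$, $\PP$ forces
\[ \liminf_j\mu_j(c_\alpha)=\liminf_j\mu_j(\omega\sem c_\alpha)=0 . \]
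\end{lemma}

\begin{proof}
In $V$, let $D$ be the set of $c\sub\omega$ such that some condition forces $\liminf_j\mu_j(c)>0$. It is definable from $\dot\mu$ and invariant under finite changes. It contains no uncountable almost disjoint family. For otherwise there would be $k$ and uncountably many members $c$ of the family, each with a condition forcing $\liminf_j\mu_j(c)>1/k$. By the ccc, the conditions for some $k$ of these members have a common extension, and this contradicts $\mu_j(\omega)\leq1$.

Choose a countable $Z\in V_0$ with $\dot\mu\in V_1=V_0[c_\alpha:\alpha\in Z]$. Call $c\in V$ \emph{typical} if it is Cohen over $V_1$ and $V$ is a $\CC_\lambda$-generic extension of $V_1[c]$. For $\alpha\notin Z$, both $c_\alpha$ and its complement are typical. So it suffices to show that $D$ has no typical element.

Suppose $c\in D$ is typical. By the homogeneity of $\CC_\lambda$, the model $V_1[c]$ satisfies that the trivial condition forces ``$c\in D$'', with $D$ given by its definition. This statement is in turn forced over $V_1$ by a finite initial segment of $c$. Since typicality and membership in $D$ are invariant under finite changes, every typical set belongs to $D$.

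Write $V=V_1[g][H]$, where $g$ is a Cohen generic point of $\prod_n(2^{n+1}\times\omega)$ and $H$ is $\CC_\lambda$-generic over $V_1[g]$. Here $2^{n+1}$ is the set of binary strings of length $n+1$. For $x\in\twoom\cap V_1$ let
\[ c^x=\{n:g(n)\in\{x\re(n+1)\}\times\omega\}. \]
In $V_1$ there are bijections from $2^{n+1}\times\omega$ to $2\times\omega$ taking $\{x\re(n+1)\}\times\omega$ onto $\{1\}\times\omega$. They turn $g$ into a pair of mutually generic Cohen reals. The first is $c^x$, and the second can be absorbed into $H$. So each $c^x$ is typical. But the $c^x$ form an uncountable almost disjoint family, a contradiction.
\end{proof}

Work in the final model. For $c\sub\omega$, the set $A_c=\{2n:n\in c\}\cup\{2n+1:n\notin c\}$ has density $1/2$. Given $\pi\in\Sym(\omega)$ and $t\geq1$, define a signed measure by
\[ \nu_t(\{n\})=\frac1t\big(1_{\pi(2n)<t}-1_{\pi(2n+1)<t}\big). \]
Then $|\nu_t|(\omega)\leq1$, $|\nu_t|(\{n\})\leq1/t$, and
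\begin{equation}\label{bias}
\frac{|\pi[A_c]\cap t|}{t}=\frac12+\frac{\nu_t(c)-\nu_t(\omega\sem c)}2 .
\end{equation}
Choose $t_0<t_1<\dots$ such that $\nu_{t_j}(\omega)$ converges, say to $\rho$, and let $\mu_j=|\nu_{t_j}|$. If $\liminf_j\mu_j(c)=\liminf_j\mu_j(\omega\sem c)=0$, then both $(1-\rho)/2$ and $(1+\rho)/2$ are cluster points of~\eqref{bias}. So $\pi[A_c]$ has density $1/2$ or has no density.

Given fewer than $\lambda$ permutations, Lemma~\ref{cohen} provides one $\alpha$ for which this applies to all of them with $c=c_\alpha$. Hence $\lambda\leq\ddd_{\{1/2\},[0,1]}\leq\ddd_{(0,1),[0,1]}\leq\rr\leq\cc=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{belowr}]
We use Laver forcing with an ultrafilter, modified so that the generic sequence may make a summable set of errors. Let $\U$ be a nonprincipal ultrafilter on $\omega$. A condition in $\QQ_\U$ is a triple $(s,T,\eps)$. Here $s$ is a finite strictly increasing sequence, $\eps>0$ is rational, and $T$ assigns to every finite strictly increasing sequence $t$ a set $T(t)\in\U$ of numbers above the entries of $t$. For $t\supseteq s$ let
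\[ e_T(s,t)=\sum\Big\{\frac1{i+1}:|s|\leq i<|t|\text{ and }t(i)\notin T(t\re i)\Big\}. \]
Put $(t,T',\eps')\leq(s,T,\eps)$ if $t\supseteq s$, $T'\sub T$ pointwise, and $e_T(s,t)+\eps'\leq\eps$. This is a partial order. It is $\sigma$-centered, since conditions with the same $s$ form a centered set.

Let $g$ be the generic sequence and $R$ its range. For $X\in\U$ we have $\sum\{1/(i+1):g(i)\notin X\}<\infty$ by genericity, so $\{i:g(i)\notin X\}$ has density $0$. Therefore $d_R(A)\in\{0,1\}$ for every $A$ in the ground model. Similarly $g(i)\geq2^i$ for a set of $i$ of density $1$, and since $g$ is increasing, $d(R)=0$.

As in \cite[Theorem 26]{BBT24}, take an infinite-coinfinite $Z$ of density $r\in\{1/2,1\}$, and let $\pi$ map $R$ onto $Z$ and $\omega\sem R$ onto $\omega\sem Z$, both increasingly. For ground model $A$ with $d(A)\in(0,1)$,
\[ d(\pi[A])=r\,d_R(A)+(1-r)\,d(A)\neq d(A). \]
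This value lies in $(0,1)$ if $r=1/2$, and in $\{0,1\}$ if $r=1$. So an iteration $\PP$ of length $\omega_1$ of forcings $\QQ_\U$, using an ultrafilter of the current model at each stage, makes the three density numbers $\aleph_1$.

It remains to show $\rr=\lambda$. A forcing \emph{strongly preserves $\omega$-hitting} if for every name $\dot X$ for an infinite subset of $\omega$ there are countably many infinite sets such that any ground model set meeting each of them infinitely is forced to meet $\dot X$ infinitely. This property is preserved by finite support iterations of ccc forcing (\cite{Do90}, see also~\cite{BH09}). We verify it by a rank argument in the style of~\cite{BD85,BH09}.

\begin{lemma}
$\QQ_\U$ strongly preserves $\omega$-hitting.
\end{lemma}

\begin{proof}
Fix $\dot X$. A \emph{position} is a pair $(t,\eta)$ with $t$ a finite strictly increasing sequence and $\eta>0$ rational. It \emph{favors} $n$ if for every $T$ some extension of $(t,T,\eta)$ forces $n\in\dot X$. Let $Y(t,\eta)$ be the set of $n$ favored by $(t,\eta)$ or by some position $(t\conc k,\eta)$. We claim that every condition $(s,T,\eta)$ has an extension $(t,T,\eta')$ with $Y(t,\eta')$ infinite.

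We may assume $Y(s,\eta)\sub m$ for some $m$. Give rank $0$ to the positions which favor some $n\geq m$. For $\xi>0$, say that $(t,\zeta)$ has rank at most $\xi$ if it has rank $0$, or
\begin{enumerate}
\item $(t\conc k,\zeta)$ has rank less than $\xi$ for $\U$-many $k$, or
\item for some $k$, $(t\conc k,\zeta-\frac1{|t|+1})$ is a position of rank less than $\xi$.
\end{enumerate}

First, $(s,\eta)$ has a rank. Suppose not. For each $t\supseteq s$, there are only finitely many positive numbers $\zeta$ obtained from $\eta$ by subtracting some of the terms $1/(i+1)$, $|s|\leq i<|t|$. By (1) we can choose $T^*(t)\in\U$ such that, for each such $\zeta$ with $(t,\zeta)$ unranked, $(t\conc k,\zeta)$ is unranked for all $k\in T^*(t)$. Take $(t,T',\eps')\leq(s,T^*,\eta)$ forcing $n\in\dot X$ for some $n\geq m$. By the choice of $T^*$ and by (2), induction along $t$ shows that $(t,\eta-e_{T^*}(s,t))$ is unranked. But this position favors $n$, because conditions with the same first coordinate are compatible. This is a contradiction.

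The rank of $(s,\eta)$ is positive by the choice of $m$. Note that if the position in (2) favors $n$, then so does $(t,\zeta)$. Also, a position of rank greater than $1$ does not have $\U$-many successors of rank $0$ as in (1). So from such a position we can pass to one of smaller positive rank, either by (2) or by (1) with $k\in T(t)$. After finitely many moves we reach $(t,T,\eta')\leq(s,T,\eta)$ with $(t,\eta')$ of rank $1$. Then (1) must apply, so for $\U$-many $k$ the position $(t\conc k,\eta')$ favors some $n_k\geq m$. No value $n$ is taken for $\U$-many $k$, since otherwise $(t,\eta')$ would favor $n$. Thus $Y(t,\eta')$ is infinite, and the claim holds.

Now let $c$ have infinite intersection with each infinite set of the form $Y(t,\eta')$. Let $(s,T,\eps)$ and $n_0$ be given. Extending $s$ without errors, we may assume $1/(|s|+1)\leq\eps/2$. By the claim there is $(t,T,\eta')\leq(s,T,\eps/2)$ with $Y(t,\eta')$ infinite. Choose $n\geq n_0$ in $c\cap Y(t,\eta')$. It is favored by some $(t',\eta')$ with $t'=t$ or $t'=t\conc k$. The possible additional error costs at most $\eps/2$, so $(t',T,\eta')\leq(s,T,\eps)$. Some extension of this condition forces $n\in\dot X$, as required.
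\end{proof}

Hence $\PP$ strongly preserves $\omega$-hitting. Any countably many infinite sets in $V$ are split by all but countably many $c_\alpha$. Applying the property to $c_\alpha$ and to its complement, we see that each infinite subset of $\omega$ in the final model is split by all but countably many $c_\alpha$. So $\rr=\lambda$.
\end{proof}

\section{Questions and final remarks}

Theorem~\ref{main} separates $\rrr_f$ from both $\rrr_i$ and $\rrr_{fi}$. One pair from the question in~\cite{BBBHHL20} remains.

\begin{question}
Is $\rrr_{fi}=\rrr_i$ provable in ZFC? Is at least $\rrr_i\leq\rrr_f$ provable?
\end{question}

By~\eqref{known} and Corollary~\ref{upper-cor}, a model in which either statement fails must satisfy
\[ \cof(\M)\leq\rrr_{fi}<\rrr_i\leq\cof(\N). \]
In particular it cannot be obtained from a model of CH by a forcing with the Sacks property. In the proof of Theorem~\ref{upper}, $\cof(\N)$ serves to reduce the possibilities for $a\re I_k$ to a number which is small compared with the reciprocal of the size of the terms. We do not know how to control the partial sums without this reduction.

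The proof of Theorem~\ref{main} makes $\rrr_f$ large only through $\chi(E_0)$. This suggests a possible counterpart of Theorem~\ref{upper}.

\begin{question}
Is $\rrr_f\leq\max\{\cof(\N),\chi(E_0)\}$?
\end{question}

\end{document}
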